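\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\SWF}{\operatorname{SWF}}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{\textsc{Fair Defaults and the Regulation of Contracts:\\ A Short Proof for Two States}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hitzig and Niswonger show that, with two unverifiable states, a single default contract secures an efficient and equitable outcome whenever any mechanism does. We give a short, self-contained proof. In each state, the defaults from which bargaining ends in an equal split form a curve. If one state's curve lay strictly above the other's, the parties' equilibrium strategies would be incompatible. So the curves meet, and a meeting point is the required default. The proof needs no implementation theorem and no reduction to direct mechanisms. It also explains why two states are special: a mechanism exists when the curves meet in pairs, and a default exists when they all share a point.

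\medskip
\noindent\textbf{JEL:} D82, D86, D63
\end{abstract}

\section{Introduction}

A default rule asks very little of a court. The court names one contract, enforces it if the parties fail to agree, and otherwise lets them bargain. It could do much more. For instance, it could question a worker and her employer separately and make the fallback terms depend on both answers. When does this extra machinery help?

\citet{HN} give conditions under which it does not. Suppose there are two states of the world and the regulator cares about efficiency and the division of surplus. If some mechanism followed by bargaining attains the first best, then so does one default contract. This is their Proposition~2, the central result in their mechanism design foundation for \emph{default delegation}.

Their proof first invokes a theorem of \citet{MM} to pass to a two-by-two direct mechanism. It then writes two incentive constraints for each off-diagonal cell, and eliminates that cell's transfer to obtain an inequality in double differences of utilities. Finally, it applies the intermediate value theorem.

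This note replaces everything before the last step with one inequality. We work with the \emph{fair transfer} $p_\theta(q)$: the default payment which, attached to default quality $q$, leads to an equal split in state $\theta$. In any mechanism that attains the first best, the worker's equilibrium strategy keeps the default on or above the curve $p_\theta$, and the firm's keeps it on or below. Playing her strategy for $\theta$ against its strategy for $\theta'$ therefore produces a default $(q,c)$ with
\[
p_\theta(q)\le c\le p_{\theta'}(q).
\]
Neither curve can lie strictly above the other, so they meet. The meeting point supplies both the default quality and the default transfer. Double differences play no part in the argument: the equation for the default in \citet{HN} is the statement that the curves meet, written out.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:fb} states the result and its limits, and Section~\ref{sec:disc} concludes. Appendix~\ref{app:proofs} contains the proofs, and Appendix~\ref{app:ext} covers randomization and unequal splits.

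\paragraph{Related literature.} The model and the two-state theorem are due to \citet{HN}. Theirs is the only earlier proof of it that we know, and we keep its use of the intermediate value theorem. The displayed inequality has the same economic content as their incentive constraints. Our contribution is to measure transfers against the fair curves, so that the constraints can be read off an arbitrary mechanism and need no further manipulation.

The observation that renegotiation along a linear frontier turns a mechanism into a constant-sum game belongs to \citet{MM}. Pairing equilibrium strategies from different states is a standard device in two-agent implementation, and underlies their characterization. Conditions on pairs of states also appear in \citet{W}. Our Proposition~\ref{prop:many}(i) is a geometric form of such conditions for the present model.

Steering renegotiation through a default goes back at least to \citet{C} and \citet{ADR}. \citet{ER} choose an intermediate default quantity to balance investment incentives. \citet{SW} use first-order methods to study when noncontingent contracts do as well as general mechanisms. We do not rely on any result from these papers.

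\section{Model}\label{sec:model}

We follow \citet{HN}. A worker ($w$) and a firm ($f$) both observe a state $\theta\in\Theta$, which the regulator cannot verify.

\paragraph{Contracts.} A contract is a pair $(q,c)\in I\times\R$, where $q$ is a quality level and $c$ is a payment to the worker. The set $I$ of possible qualities is an interval, which may be all of $\R$.\footnote{\citet{HN} leave this implicit, and use it when they choose the default between two given qualities. Example~\ref{ex:gap} shows that it cannot be dropped. The set of qualities that the regulator \emph{enforces} need not be an interval.}

\paragraph{Preferences.} Utilities are
\[
U_w=u_w(q;\theta)+c,\qquad U_f=u_f(q;\theta)-c.
\]
Write $s=u_w+u_f$ for the joint surplus and $S_\theta=\max_{q\in I}s(q;\theta)$. We assume the maximum is attained, as it must be for a first best to exist, and call the maximizers \emph{efficient}. The regulator's objective is a $\beta$-SWF:
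\[
\SWF=U_w+U_f-\beta(U_f-U_w)^2,\qquad \beta>0.
\]

\paragraph{Bargaining.} Given a set $\Q\subseteq I$ of enforceable qualities and a default $(q,c)$, the parties Nash bargain over $\Q\times\R$. That is, they maximize $x^\delta y^{1-\delta}$, where $x\ge0$ and $y\ge0$ are the worker's and the firm's gains over the default, and $\delta\in[0,1]$. At $\delta=0$ the objective is $y$, and at $\delta=1$ it is $x$.

Suppose $\Q$ contains an efficient quality. Then the largest feasible value of $x+y$ is $S_\theta-s(q;\theta)$, and transfers can divide it in any proportion. The maximizing shares are $\delta$ and $1-\delta$. So the worker ends with
\begin{equation}\label{eq:nash}
u_w(q;\theta)+c+\delta\,[S_\theta-s(q;\theta)],
\end{equation}
and the firm ends with the rest of $S_\theta$.

\paragraph{The regulator's instruments.} A \emph{mechanism with bargaining} consists of a set $\Q\subseteq I$, arbitrary message sets $M_w$ and $M_f$, and a map $g:M_w\times M_f\to I\times\R$. The parties send messages and then bargain over $\Q\times\R$ from the default $g(m_w,m_f)$. A message may be a complete plan in a game with many stages. \emph{Default delegation} is the case in which $g$ is a constant $d=(q_d,c_d)$.

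\section{First-Best Analysis}\label{sec:fb}

\begin{definition}[First Best]
A contract is \emph{first best} in state $\theta$ if it maximizes $\SWF$ over $I\times\R$. We write $(q_\theta,c_\theta)$ for any such contract.
\end{definition}

Welfare is at most $S_\theta$, with equality exactly when quality is efficient and $U_w=U_f$. Hence \emph{a contract is first best if and only if it gives each party $S_\theta/2$.}

\begin{definition}[Implementation]
The $\beta$-SWF is \emph{implementable} if some mechanism with bargaining has, in each state, a Nash equilibrium that leads to a first-best contract. It is \emph{DD-implementable} if, for some $(\Q,d)$, every bargaining solution in every state is first best.
\end{definition}

The first notion asks for only one good equilibrium per state. It is therefore implied by full implementation, whether in Nash equilibrium or in a refinement. Strategies are pure until Appendix~\ref{app:ext}. Under either notion, $\Q$ must contain an efficient quality for each state, so \eqref{eq:nash} applies to every default.

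\subsection{DD-implementation with two states}

Define the \emph{fair transfer} as the value of $c$ that makes \eqref{eq:nash} equal to $S_\theta/2$:
\begin{equation}\label{eq:fair}
p_\theta(q)=\frac{S_\theta}{2}-u_w(q;\theta)-\delta\,[S_\theta-s(q;\theta)].
\end{equation}
Its graph is the \emph{fair curve} of state $\theta$. Bargaining from a default $(q,c)$ then yields
\begin{equation}\label{eq:pay}
\textbf{Worker: }\ \frac{S_\theta}{2}+\bigl(c-p_\theta(q)\bigr),
\qquad
\textbf{Firm: }\ \frac{S_\theta}{2}-\bigl(c-p_\theta(q)\bigr).
\end{equation}
In particular, a default leads to the first best in a state exactly when it lies on that state's fair curve.

To state the theorem in its original form, let
\[
\Delta\Delta(u,q,\theta,\theta')=[u(q_\theta;\theta)-u(q;\theta)]-[u(q_{\theta'};\theta')-u(q;\theta')].
\]
When $\Theta=\{\theta_\ell,\theta_h\}$, we shorten the subscripts $\theta_\ell,\theta_h$ to $\ell,h$.

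\begin{proposition}[{\citealp[Proposition 2]{HN}}]\label{prop:main}
Let $\Theta=\{\theta_\ell,\theta_h\}$, and let $u_w$ and $u_f$ be continuous in $q$. Every implementable $\beta$-SWF is DD-implementable. Any default that implements it satisfies
\begin{equation}\label{eq:dd}
(1-\delta)\,\Delta\Delta(u_w,q_d,\theta_h,\theta_\ell)-\delta\,\Delta\Delta(u_f,q_d,\theta_h,\theta_\ell)=c_\ell-c_h.
\end{equation}
\end{proposition}

For intuition, suppose fairness called for a higher default payment in the high state at every quality level. A successful mechanism would have to let the worker insist on the higher payment, and also let the firm insist on the lower one. It cannot satisfy both when both insist.

\subsection{Limitations of default delegation}

The fair curves also settle the case of more than two states.

\begin{proposition}\label{prop:many}
Let $\Theta$ be arbitrary, and let $u_w$ and $u_f$ be continuous in $q$. The $\beta$-SWF is
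\begin{itemize}
\item[(i)] implementable if and only if every two fair curves meet;
\item[(ii)] DD-implementable if and only if all the fair curves share a point.
\end{itemize}
In (i), the mechanism can be chosen so that every pure Nash equilibrium leads to the first best.
\end{proposition}

The two conditions coincide when there are two curves. The next examples show that Proposition~\ref{prop:main} can fail with a third state, or with a gap in the set of possible qualities.

\begin{example}[Three states]
Take the platform-work preferences of \citet{HN}, namely $u_w=-(q-\theta)^2$ and $u_f=R-q^2$, with $I=\R$ and $\delta<1$. Then $S_\theta=R-\theta^2/2$ and
\[
p_\theta(q)=\frac R2+(1-2\delta)q^2-2(1-\delta)\theta q+\frac{3-2\delta}{4}\,\theta^2.
\]
The curves of distinct states $\theta,\theta'$ meet exactly once, at
\[
q=\frac{(3-2\delta)(\theta+\theta')}{8(1-\delta)}.
\]
No three of them share a point. So the $\beta$-SWF is implementable for every $\Theta\subseteq\R$, but is not DD-implementable once $|\Theta|\ge3$.
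\end{example}

\begin{example}[A gap in quality]\label{ex:gap}
Let both the states and the possible qualities be $\{-1,1\}$, with $u_w=\theta q$, $u_f=0$ and $\delta=1/2$. Formula \eqref{eq:pay} still holds, with $S_\theta=1$ and $p_\theta(q)=-\theta q/2$. The two fair transfers differ at both qualities, so no default works. But if the worker names $q$ and the default is $(q,-1/2)$, her payoff is $\theta q/2$. She names $q=\theta$, and each party receives $1/2$.
\end{example}

\section{Discussion}\label{sec:disc}

The argument uses three features of the model. Efficient bargaining fixes the total payoff, so one party's loss is the other's gain. Quasilinearity gives exactly one fair transfer for each default quality. Continuity on an interval forces two fair curves to meet unless one lies strictly above the other.

Proposition~\ref{prop:many} also identifies what a regulator gains by questioning the parties. Their answers narrow a dispute to two states, and the regulator can then apply a default that is fair in both. When there are only two states to begin with, the questions are unnecessary.

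\appendix
\section{Proofs}\label{app:proofs}

\subsection*{Proposition \ref{prop:main}}

Take an implementing mechanism and fix a first-best equilibrium in each state. For states $\theta,\theta'$, let $(q,c)$ be the default that results when the worker sends her equilibrium message for $\theta$ and the firm sends its equilibrium message for $\theta'$. The firm can reach this default by deviating in state $\theta$, and the worker can reach it by deviating in state $\theta'$. Neither deviation is profitable, so \eqref{eq:pay} gives
\begin{equation}\label{eq:key}
p_\theta(q)\le c\le p_{\theta'}(q).
\end{equation}
Taking the two states in both orders shows that the continuous function $p_h-p_\ell$ is nonpositive somewhere and nonnegative somewhere on the interval $I$. It therefore vanishes at some $q_d$. The default $d=(q_d,p_\ell(q_d))$ lies on both fair curves, so $(I,d)$ implements the $\beta$-SWF.

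For the formula, substitute $S_\theta/2=u_w(q_\theta;\theta)+c_\theta$ in the first term of \eqref{eq:fair} and $S_\theta=s(q_\theta;\theta)$ in the last:
\[
p_\theta(q)=c_\theta+(1-\delta)[u_w(q_\theta;\theta)-u_w(q;\theta)]-\delta[u_f(q_\theta;\theta)-u_f(q;\theta)].
\]
Thus \eqref{eq:dd} is the equation $p_h(q_d)=p_\ell(q_d)$, which every implementing default satisfies by \eqref{eq:pay}. \qed

\subsection*{Proposition \ref{prop:many}}

Part (ii) follows directly from \eqref{eq:pay}, taking $\Q=I$ for sufficiency. For necessity in (i), the argument from \eqref{eq:key} applies to any two states in $\Theta$.

For sufficiency in (i), take $\Q=I$, ask each party to name a state, and let $g(\theta,\theta')$ be a point on the fair curves of both named states. In state $\theta$, a party who names $\theta$ receives exactly $S_\theta/2$ whatever the other says. So truthful reporting is an equilibrium. In any pure equilibrium each party receives at least $S_\theta/2$, and hence exactly $S_\theta/2$. \qed

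\section{Extensions}\label{app:ext}

\subsection{Randomization}

Allow mixed strategies and random defaults, with bargaining after the default is drawn and with finite expected payoffs. Pairing the equilibrium strategies as before gives a random $(q,c)$, and \eqref{eq:key} becomes
\[
\E[c-p_\theta(q)]\ge0\ge\E[c-p_{\theta'}(q)].
\]
Hence $\E[p_\theta(q)-p_{\theta'}(q)]\le0$, so $p_\theta\le p_{\theta'}$ at some point of $I$. The rest of the proof of Proposition~\ref{prop:main} is unchanged, and the default it produces is deterministic.

\subsection{Other divisions of the surplus}

Suppose the regulator wants the worker to receive an arbitrary amount $t_\theta$ and the firm to receive $S_\theta-t_\theta$. Let $(q_\theta,c_\theta)$ be a contract with these payoffs, and replace the first term of \eqref{eq:fair} by $t_\theta$. Then \eqref{eq:pay} holds with $t_\theta$ and $S_\theta-t_\theta$ in place of the two halves. Both proofs go through with the same replacement.

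\end{document}
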